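\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm e}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ordo}{\mathrm{o}}
\newcommand{\Ordo}{\mathrm{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diff}{{\mathrm d}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Dop}{{\mathbf D}}
\newcommand{\Top}{{\mathbf T}}
\newcommand{\Xop}{{\mathbf X}}
\newcommand{\Yop}{{\mathbf Y}}
\newcommand{\Mop}{{\mathbf M}}

\begin{document}

\title[Berezin asymptotics for polyanalytic Ginibre ensembles]
{A Short Proof of the Berezin Asymptotics for the Polyanalytic
Ginibre Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

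\begin{abstract}
Consider the polynomials of degree less than $n$ in $w$ and less than $q$ in
$\bar w$, with the Gaussian weight $\e^{-m|w|^2}$. Haimi and Hedenmalm
determined the limits of the associated Berezin measures for fixed $q$, as
$m,n\to+\infty$ with $n=m+\Ordo(1)$. The measure rooted at $z$ tends to the
point mass at $z$ if $|z|\le1$, and to harmonic measure if $|z|>1$. At the
scale $m^{-1/2}$, its density has a Laguerre profile if $|z|<1$ and a Hermite
profile if $|z|=1$. We give a short, self-contained proof of all of this.
The macroscopic limits are obtained for all $z$ at once from the reproducing
property, with no asymptotic information about the kernel, and only
$n/m\to1$ and $q/m\to0$ are needed. The two microscopic limits come from a
single exact formula, which improves the error term at the boundary from
$\Ordo(m^{-1/2+\varepsilon})$ to $\Ordo(m^{-1/2})$.
\end{abstract}

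\maketitle

\section{Introduction}

\noindent{\bf Notation.}
The open unit disk, the unit circle and the exterior disk $\{|w|>1\}$ are
denoted by $\D$, $\T$ and $\D^e$. Planar Lebesgue measure divided by $\pi$ is
denoted by $\diff A$, and $\partial,\bar\partial$ are the Wirtinger
derivatives. For real $m>0$, the symbols $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ refer to $L^2(\C,\e^{-m|w|^2}\diff A)$. Weak convergence of
measures is tested against all bounded continuous functions. We put
\[
\varphi(t):=\frac{\e^{-t^2/2}}{\sqrt{2\pi}},\qquad
\Phi(u):=\int_{-\infty}^0\varphi(s+u)\,\diff s,\qquad t,u\in\C.
\]
An integral from $-\infty$ to a complex number runs along a horizontal ray.

We use the following textbook facts. The Laguerre polynomials
$L^0_r(x)=\sum_{i=0}^r\binom ri(-x)^i/i!$ are orthonormal for
$\e^{-x}\diff x$ on $[0,+\infty[$, and $L^1_{q-1}=L^0_0+\dots+L^0_{q-1}$.
The Hermite polynomial $H_r(x)=(x-\frac{\diff}{\diff x})^r1$ has the parity
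of $r$, and $\int_\R H_r^2\varphi\,\diff t=r!$.
\medskip

\noindent{\bf The ensembles and their Berezin measures.}
For positive integers $n,q$, let
\[
\Pol_{m,n,q}:=\mathrm{span}\big\{w^j\bar w^r:\ 0\le j<n,\ 0\le r<q\big\}
\subset L^2(\C,\e^{-m|w|^2}\diff A),
\]
and let $K=K_{m,n,q}$ be its reproducing kernel. The determinantal process
with this kernel is the polyanalytic Ginibre ensemble of Haimi and Hedenmalm
\cite{HH}. It describes free fermions in the first $q$ Landau levels, with
$n$ particles in each. The Berezin measure rooted at $z\in\C$ is the
probability measure
\[
\diff B^{\langle z\rangle}(w):=\beta^{\langle z\rangle}(w)\,\diff A(w),\qquad
\beta^{\langle z\rangle}(w):=\frac{|K(w,z)|^2}{K(z,z)}\,\e^{-m|w|^2},
\]
and its blow-up density is
$\hat\beta^{\langle z\rangle}(\xi):=
m^{-1}\beta^{\langle z\rangle}(z+m^{-1/2}\xi)$.
The dependence on $m,n,q$ is suppressed throughout.
\medskip

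\noindent{\bf Results.}
The theorem of Haimi and Hedenmalm concerns the limit $m,n\to+\infty$ with
$n=m+\Ordo(1)$ and $q$ fixed. It has three parts.

\begin{enumerate}
\item[(a)] For $z\in\D$, the density $\hat\beta^{\langle z\rangle}$ tends to
$q^{-1}L^1_{q-1}(|\xi|^2)^2\e^{-|\xi|^2}$ in $L^1(\C)$.
\item[(b)] The measure $B^{\langle z\rangle}$ tends weakly to the point mass
$\delta_z$ if $|z|\le1$, and to the harmonic measure $\omega_z$ of $\D^e$
at $z$ if $|z|>1$.
\item[(c)] At the boundary point $1$, locally uniformly in $\xi$,
\[
\hat\beta^{\langle1\rangle}(\xi)\longrightarrow
\frac{\e^{-|\xi|^2}}{\pi q}\bigg|\sum_{r=0}^{q-1}\frac1{r!}
\int_{-\infty}^{-\xi}H_r(t+\xi)H_r(t-\bar\xi)\,\e^{-t^2/2}\diff t\bigg|^2,
\]
with error $\Ordo(m^{-1/2+\varepsilon})$ for every $\varepsilon>0$.
\end{enumerate}

In the 2011 arXiv version of \cite{HH}, whose numbering we follow, see
Proposition 2.6, Theorem 3.4 and Theorem 5.10. The factor $\e^{-|\xi|^2}$ in
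(c) is missing there; see Remark \ref{rem-factor}.

We prove (a), (b) and (c) in Theorems \ref{thm-interior}, \ref{thm-macro} and
\ref{thm-boundary}, together with the asymptotics of the kernel in cases (a)
and (c). No result of \cite{HH} is assumed. We obtain (c) with
$\varepsilon=0$, and (b) under the weaker hypotheses $n/m\to1$, $q/m\to0$.
\medskip

\noindent{\bf Earlier proofs.}
In \cite{HH}, the kernel is expanded in Laguerre polynomials. Part (a) rests
on termwise bounds and Szeg\H{o}'s asymptotics for the partial sums of the
exponential series. The exterior case of (b) needs, in addition, the location
of the Laguerre zeros and two principal value computations. Part (c) uses the
Berry--Esseen theorem, harmonic measure estimates to pass from real to complex
arguments, and poly-Bargmann transforms to identify the limit.

For $q=1$, convergence to harmonic measure is due to Ameur, Hedenmalm and
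Makarov \cite{AHM1}, whose scheme is followed in \cite{HH}. Other proofs for
$q=1$, which allow general weights, use a fluctuation theorem \cite{AHM2} or
exterior asymptotics of the kernel \cite{AC}. The boundary kernel for $q=1$
appears in \cite{FH}, and interior asymptotics for $q>1$ and general weights
in \cite{Ha}.
\medskip

\noindent{\bf The method and its sources.}
The main new step is the proof of (b). On $\Pol_{m,n,q}$, multiplication by
$\bar w$ is close in norm to $m^{-1}\partial$. The operators $\partial$ and
$n-1-w\partial$ both remove the top power of $w$. This leaves room for a
factor $w-z$, and the product is then orthogonal to $K(\cdot,z)$. The
resulting moment identities determine the limit measure. For (a) and (c), we
write the blow-up kernel as a fixed differential operator applied to an
incomplete gamma function. The operator depends neither on $m,n$ nor on the
point, so it only has to be evaluated on the constant $1$ and on a Gaussian.

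Several ingredients are old. The basis in Section \ref{sec-spaces} consists of
It\^o's complex Hermite polynomials \cite{Ito}, and its construction by raising
operators is standard \cite{Vas}. Formula \eqref{eq-raise} is in \cite{HH} and
\cite{HW}, and the idea of carrying asymptotics from $q=1$ to $q>1$ by Cauchy
estimates is from \cite[Section 5]{HH}. Trading $\bar w$ for a derivative is
a familiar device in the lowest Landau level \cite{GJ}. Multiplying the kernel
by $w-z$ is the usual approach to Nevai's condition on the real line
\cite{BLS}. Lemma \ref{lem-gamma} is classical, as is the bound on the median
in its proof \cite{GM}; we prove both.

\section{Polyanalytic polynomial spaces and interior points}
\label{sec-spaces}

\noindent{\bf An orthonormal basis.}
On polynomials in $w,\bar w$, we split multiplication by $\bar w$ into two
commuting operators:
\[
\bar w=\Dop+\Top,\qquad \Dop:=m^{-1}\partial,\quad
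\Top:=\bar w-m^{-1}\partial .
\]

\begin{prop}\label{prop-basis}
The polynomials
\[
e_{j,r}:=\Big(\frac{m^{j+r+1}}{j!\,r!}\Big)^{1/2}\,\Top^r[w^j],
\qquad j,r\ge0,
\]
are orthonormal, and those with $j<n$, $r<q$ form a basis of $\Pol_{m,n,q}$.
With $e_{-1,r}:=0$, we have
\begin{equation}\label{eq-ladder}
\Dop e_{j,r}=\sqrt{j/m}\;e_{j-1,r},\qquad
\Top e_{j,r}=\sqrt{(r+1)/m}\;e_{j,r+1}.
\end{equation}
\end{prop}

\begin{proof}
Integration by parts gives
$\langle\Top f,g\rangle=m^{-1}\langle f,\bar\partial g\rangle$. Since
$\bar\partial\Top=\Top\bar\partial+1$, we have
$\bar\partial\Top^s[w^i]=s\Top^{s-1}[w^i]$. Hence, for $r\ge s$,
\[
\langle\Top^r[w^j],\Top^s[w^i]\rangle
=m^{-r}\langle w^j,\bar\partial^r\Top^s[w^i]\rangle
=\delta_{r,s}\,\delta_{i,j}\,r!\,j!\,m^{-j-r-1}.
\]
The $nq$ polynomials with $j<n$, $r<q$ lie in $\Pol_{m,n,q}$, which has
dimension $nq$. Finally, \eqref{eq-ladder} follows from the definition, as
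$\Dop$ commutes with $\Top$.
\end{proof}
\medskip

\noindent{\bf The blow-up of the reproducing kernel.}
Fix $z\in\C$, write $w_1=z+m^{-1/2}\xi$ and $w_2=z+m^{-1/2}\eta$, and put
\[
\hat K^{\langle z\rangle}(\xi,\eta):=
m^{-1}\e^{\xi\bar\eta-mw_1\bar w_2}K(w_1,w_2).
\]
Up to unimodular factors which cancel in determinants,
$\hat K^{\langle z\rangle}(\xi,\eta)\e^{-(|\xi|^2+|\eta|^2)/2}$ is the
correlation kernel of the blow-up process at $z$. Directly from the
definitions,
\begin{equation}\label{eq-berezin}
\hat\beta^{\langle z\rangle}(\xi)=
\frac{|\hat K^{\langle z\rangle}(\xi,0)|^2}{\hat K^{\langle z\rangle}(0,0)}
\,\e^{-|\xi|^2}.
\end{equation}
We introduce the entire function
$F_n(\zeta):=\e^{-\zeta}\sum_{j<n}\zeta^j/j!$ and the operators
\[
\Xop:=\partial_\xi+\bar\eta-\bar\xi,\qquad
\Yop:=\bar\partial_\eta+\xi-\eta,\qquad
\Mop_q:=\sum_{r=0}^{q-1}\frac{1}{r!}\,\Xop^r\Yop^r .
\]

\begin{prop}\label{prop-kernel}
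We have
$\hat K^{\langle z\rangle}(\xi,\eta)=
\e^{\xi\bar\eta}\,\Mop_q\big[F_n(mw_1\bar w_2)\big]$.
\end{prop}

\begin{proof}
Summing $e_{j,r}(w_1)\overline{e_{j,r}(w_2)}$ over $j<n$ and $r<q$ gives
\begin{equation}\label{eq-raise}
K(w_1,w_2)=m\sum_{r=0}^{q-1}\frac{m^r}{r!}
\Big(\bar w_1-\frac{\partial_{w_1}}m\Big)^r
\Big(w_2-\frac{\bar\partial_{w_2}}m\Big)^r
\big[\e^{mw_1\bar w_2}F_n(mw_1\bar w_2)\big].
\end{equation}
Move the exponential to the left. The two operators in parentheses become
\[
\bar w_1-\bar w_2-m^{-1}\partial_{w_1}=-m^{-1/2}\Xop,\qquad
w_2-w_1-m^{-1}\bar\partial_{w_2}=-m^{-1/2}\Yop .\qedhere
\]
\end{proof}

The operator $\Mop_q$ has fixed polynomial coefficients, and it differentiates
only in $\xi$ and $\bar\eta$. So Cauchy's estimates give the following
principle. If $G$ is entire in $(\xi,\bar\eta)$, then
\begin{equation}\label{eq-transfer}
F_n(mw_1\bar w_2)=G+\Ordo(\epsilon_m)\quad\Longrightarrow\quad
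\hat K^{\langle z\rangle}=\e^{\xi\bar\eta}\,\Mop_q[G]+\Ordo(\epsilon_m),
\end{equation}
where both bounds are locally uniform in $(\xi,\eta)\in\C^2$.
\medskip

\noindent{\bf Interior points.}
Here the principle applies with $G=1$.

\begin{thm}\label{thm-interior}
Fix $q$ and $z\in\D$, and let $m,n\to+\infty$ with $n=m+\Ordo(1)$. For some
$c>0$, locally uniformly in $(\xi,\eta)$,
\[
\hat K^{\langle z\rangle}(\xi,\eta)=
\e^{\xi\bar\eta}L^1_{q-1}(|\xi-\eta|^2)+\Ordo(\e^{-cm}).
\]
Moreover, $\hat\beta^{\langle z\rangle}(\xi)\to
q^{-1}L^1_{q-1}(|\xi|^2)^2\e^{-|\xi|^2}$, locally uniformly and in $L^1(\C)$.
\end{thm}

\begin{proof}
For $0<\theta<1$ and $\zeta\in\C$,
\begin{equation}\label{eq-tail}
|1-F_n(\zeta)|\le\e^{-\re\zeta}\sum_{j\ge n}\theta^{n-j}\frac{|\zeta|^j}{j!}
\le\theta^n\,\e^{|\zeta|/\theta-\re\zeta}.
\end{equation}
Choose $\theta>|z|^2$. For $\zeta=mw_1\bar w_2=m|z|^2+\Ordo(\sqrt m)$, the
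right-hand side is at most $(\theta\e^{1-\theta})^m\e^{\Ordo(\sqrt m)}$, and
$\theta\e^{1-\theta}<1$. Thus \eqref{eq-transfer} applies with $G=1$ and
$\epsilon_m=\e^{-cm}$. With $u=\xi-\eta$, the binomial theorem gives
\[
\Xop^r\Yop^r[1]=(\partial_u-\bar u)^r[u^r]=r!\,L^0_r(|u|^2),
\]
so that $\Mop_q[1]=L^1_{q-1}(|u|^2)$. This proves the first assertion.

Since $L^1_{q-1}(0)=q$, the locally uniform convergence of
$\hat\beta^{\langle z\rangle}$ follows from \eqref{eq-berezin}. The limit has
total mass $1$, by the orthonormality of $L^0_0,\dots,L^0_{q-1}$. Pointwise
convergence of probability densities to a probability density implies
convergence in $L^1$ (Scheff\'e's lemma).
\end{proof}

\begin{rem}
The same argument gives the off-diagonal estimate of
\cite[Corollary 2.5]{HH}. Take $z=0$ and $w_1,w_2\in\D$ with
$|w_1w_2|\le\theta=1-\tau$, where $0<\tau<1$. The coefficients of $\Mop_q$
are now $\Ordo(m^{q-1})$, and on the unit bidisk about $(\xi,\bar\eta)$ the
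argument of $F_n$ varies by $\Ordo(\sqrt m)$. By \eqref{eq-tail} and Cauchy's
estimates,
\[
\big|K(w_1,w_2)-m\,\e^{mw_1\bar w_2}L^1_{q-1}(m|w_1-w_2|^2)\big|
\le(\theta\e^{1-\theta})^m\,\e^{m|w_1w_2|+\Ordo(\sqrt m)} .
\]
This is $\Ordo(\e^{-m\tau^2/2}\e^{m|w_1w_2|})$, because
$\theta\e^{1-\theta}<\e^{-\tau^2/2}$.
\end{rem}

\section{Berezin measure asymptotics for an arbitrary point}
\label{sec-macro}

\noindent{\bf Purpose of the section.}
We prove (b), using nothing from Section \ref{sec-spaces} beyond Proposition
\ref{prop-basis}. Fix $z\in\C$, and let the parameters run through a sequence
with
\begin{equation}\label{eq-regime}
m\to+\infty,\qquad n/m\to1,\qquad q/m\to0 .
\end{equation}
The normalized kernel $k:=K(\cdot,z)/\sqrt{K(z,z)}$ is a unit vector in
$\Pol_{m,n,q}$, and $\diff B^{\langle z\rangle}=|k|^2\e^{-m|w|^2}\diff A$.
The only other property of $k$ that we need is that it is orthogonal to every
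element of $\Pol_{m,n,q}$ which vanishes at $z$.
\medskip

\noindent{\bf Multiplication as differentiation.}
The part $\Top$ of $\bar w=\Dop+\Top$ is negligible.

\begin{lem}\label{lem-mult}
For each fixed integer $b\ge0$, we have $\|\bar w^bk-\Dop^bk\|=\ordo(1)$ and
$\|\bar w^bk\|\le1+\ordo(1)$.
\end{lem}

\begin{proof}
Expand $k$ in the basis $e_{j,r}$. By \eqref{eq-ladder},
\[
\|\Top^i\Dop^{b-i}k\|\le\Big(\frac{q+b}{m}\Big)^{i/2}
\Big(\frac nm\Big)^{(b-i)/2},\qquad 0\le i\le b.
\]
So in the binomial expansion of $\bar w^bk=(\Dop+\Top)^bk$, the term
$\Dop^bk$ has norm at most $1+\ordo(1)$, and the other terms have norm
$\ordo(1)$.
\end{proof}
\medskip

\noindent{\bf Moment identities.}
The lemma says that
$\int|w|^{2b}\diff B^{\langle z\rangle}\le1+\ordo(1)$ for every $b$. Hence
every subsequence of the Berezin measures has a further subsequence which
converges weakly, and with convergence of all moments, to a probability
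measure $\mu$. As $\int|w|^{2b}\diff\mu\le1$ for all $b$, this measure is
supported in $\bar\D$.

\begin{lem}\label{lem-moments}
Every such limit $\mu$ satisfies, for $b=0,1,2,\ldots$,
\begin{align}
\int(w-z)\,\bar w^{b+1}\,\diff\mu(w)&=0,\label{eq-mom1}\\
\int(w-z)\,\bar w^{b}\,(1-|w|^2)\,\diff\mu(w)&=0.\label{eq-mom2}
\end{align}
\end{lem}

\begin{proof}
For a fixed polynomial $P(w)$, the norm $\|\bar Pk\|$ stays bounded. So Lemma
\ref{lem-mult} shows that, along the subsequence,
\begin{equation}\label{eq-limit}
\langle P\,\Dop^bk,k\rangle
=\langle\Dop^bk,\bar Pk\rangle
=\langle\bar w^bk,\bar Pk\rangle+\ordo(1)
\longrightarrow\int P\,\bar w^b\,\diff\mu .
\end{equation}
The operators $\Dop$ and $\frac{n-1}m-w\Dop$ send $w^j\bar w^r$ to
$\frac jm w^{j-1}\bar w^r$ and $\frac{n-1-j}mw^j\bar w^r$, respectively. Both
therefore map $\Pol_{m,n,q}$ into $\Pol_{m,n-1,q}$. Applying them to
$\Dop^bk$, we see that
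\[
(w-z)\,\Dop^{b+1}k\qquad\text{and}\qquad
(w-z)\Big(\frac{n-1}{m}\,\Dop^bk-w\,\Dop^{b+1}k\Big)
\]
belong to $\Pol_{m,n,q}$. They vanish at $z$, so they are orthogonal to $k$.
By \eqref{eq-limit}, these two orthogonality relations become \eqref{eq-mom1}
and \eqref{eq-mom2} in the limit.
\end{proof}
\medskip

\noindent{\bf Identification of the limit.}
The second identity locates the support, and the first one gives the Fourier
coefficients.

\begin{thm}\label{thm-macro}
Under \eqref{eq-regime}, the measure $B^{\langle z\rangle}$ converges weakly
to $\delta_z$ if $|z|\le1$, and to $\omega_z$ if $|z|>1$.
\end{thm}

\begin{proof}
It is enough to identify each subsequential limit $\mu$. Combining the cases
$b=1$ and $b=0$ of \eqref{eq-mom2}, we get
\[
\int|w-z|^2\,(1-|w|^2)\,\diff\mu(w)=0 .
\]
The integrand is nonnegative on $\bar\D$, so $\mu$ is concentrated on
$\T\cup(\{z\}\cap\D)$. Put $c_b:=\int_\T\bar w^b\diff\mu$, so that
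$|c_b|\le1$. A mass at $z$ contributes nothing to \eqref{eq-mom1}, which
therefore reads $c_b=zc_{b+1}$. Thus
\[
\mu(\T)=z^bc_b,\qquad b=0,1,2,\ldots.
\]
If $|z|<1$, we let $b\to+\infty$ and find that $\mu(\T)=0$, whence
$\mu=\delta_z$. If $|z|\ge1$, then $\mu(\T)=1$ and $c_b=z^{-b}$. For $|z|=1$,
these are the Fourier coefficients of $\delta_z$. For $|z|>1$, they are those
of $\omega_z$, since $w^{-b}$ is bounded and harmonic in $\D^e$ with boundary
values $\bar w^b$. A positive measure on $\T$ is determined by its
coefficients with $b\ge0$, so the theorem follows.
\end{proof}

\section{Kernel and Berezin density asymptotics for a boundary point}

\noindent{\bf Purpose of the section.}
We prove (c) by applying \eqref{eq-transfer} with $G=\Phi(-\xi-\bar\eta)$.
The kernel $K$ is invariant under rotations about the origin, so
$\hat\beta^{\langle z\rangle}(z\xi)=\hat\beta^{\langle1\rangle}(\xi)$ for
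$z\in\T$, and it suffices to treat $z=1$.
\medskip

\noindent{\bf The incomplete gamma function.}
Write $N=n-1$. Differentiation shows that
\[
-F_n'(\zeta)=p(\zeta):=\zeta^N\e^{-\zeta}/N!,
\]
and $F_n(x)=\int_x^{+\infty}p\,\diff t$ is the tail of the probability density
$p$ on $[0,+\infty[$.

\begin{lem}\label{lem-gamma}
As $N\to+\infty$, we have $F_n(N+\sqrt N\,u)=\Phi(-u)+\Ordo(N^{-1/2})$,
locally uniformly in $u\in\C$.
\end{lem}

\begin{proof}
By Stirling's formula and the Taylor expansion of the logarithm,
\[
\sqrt N\,p(N+\sqrt N\,u)=\frac{N^{N+1/2}\e^{-N}}{N!}
\Big(1+\frac u{\sqrt N}\Big)^N\e^{-\sqrt Nu}=\varphi(u)+\Ordo(N^{-1/2}),
\]
locally uniformly. So the derivative of $F_n(N+\sqrt N\,u)-\Phi(-u)$ is
$\Ordo(N^{-1/2})$ on every disk, and it remains to check the claim at one
point.

For $0\le y<1$, we have $\frac{1+y}{1-y}\ge\e^{2y}$, that is,
$p(N+Ny)\ge p(N-Ny)$. Hence $F_n(N)\ge\frac12$. Next, the substitution
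$x=n\e^s$ turns $p(x)\diff x$ into a constant multiple of
$\e^{n(s-\e^s)}\diff s$. For $s\ge0$, this density is no larger at $s$ than at
$-s$, because $\sinh s\ge s$. Hence $F_n(N+1)\le\frac12$. It follows that
$F_n(N+\sqrt N\,u_0)=\frac12$ for some $u_0\in[0,N^{-1/2}]$, and at this point
$\Phi(-u_0)=\frac12+\Ordo(N^{-1/2})$.
\end{proof}
\medskip

\noindent{\bf The blow-up at a boundary point.}
It remains to evaluate $\Mop_q$ on a Gaussian.

\begin{thm}\label{thm-boundary}
Fix $q$, and let $m,n\to+\infty$ with $n=m+\Ordo(1)$. Then, locally uniformly
in $\xi,\eta\in\C$,
\begin{multline}\label{eq-edgekernel}
\hat K^{\langle1\rangle}(\xi,\eta)=\e^{\xi\bar\eta}\sum_{r=0}^{q-1}\frac1{r!}
\int_{-\infty}^{-\xi-\bar\eta}H_r(t+\xi-\eta)H_r(t+\bar\eta-\bar\xi)\,
\varphi(t)\,\diff t\\+\Ordo(m^{-1/2}),
\end{multline}
and
\begin{multline}\label{eq-edgeberezin}
\hat\beta^{\langle1\rangle}(\xi)=
\frac{\e^{-|\xi|^2}}{\pi q}\bigg|\sum_{r=0}^{q-1}\frac1{r!}
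\int_{-\infty}^{-\xi}H_r(t+\xi)H_r(t-\bar\xi)\,\e^{-t^2/2}\diff t\bigg|^2\\
+\Ordo(m^{-1/2}).
\end{multline}
\end{thm}

\begin{proof}
For $z=1$, we have
\[
mw_1\bar w_2=m+\sqrt m\,(\xi+\bar\eta)+\xi\bar\eta=N+\sqrt N\,u,\qquad
u=\xi+\bar\eta+\Ordo(m^{-1/2}).
\]
By Lemma \ref{lem-gamma}, the principle \eqref{eq-transfer} applies with
$\epsilon_m=m^{-1/2}$ and
\[
G=\Phi(-\xi-\bar\eta)=\int_{-\infty}^0\psi\,\diff s,\qquad
\psi:=\varphi(s-\xi-\bar\eta).
\]
Put $x=s-\xi-\bar\xi$ and $y=s-\eta-\bar\eta$. Since
$\partial_\xi\psi=\bar\partial_\eta\psi=(s-\xi-\bar\eta)\psi$, every
polynomial $P(x,y)$ satisfies
\[
\Xop[\psi P]=\psi\,(x-\partial_x)P,\qquad
\Yop[\psi P]=\psi\,(y-\partial_y)P .
\]
Consequently, $\Xop^r\Yop^r[\psi]=H_r(x)H_r(y)\psi$. The Gaussian decay in $s$
allows us to apply $\Mop_q$ under the integral sign, and the substitution
$t=s-\xi-\bar\eta$ gives \eqref{eq-edgekernel}.

As $H_r^2$ is even, $\int_{-\infty}^0H_r^2\varphi\,\diff t=r!/2$, so
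$\hat K^{\langle1\rangle}(0,0)=q/2+\Ordo(m^{-1/2})$. Inserting this and
\eqref{eq-edgekernel} into \eqref{eq-berezin}, we obtain
\eqref{eq-edgeberezin}.
\end{proof}

\begin{rem}\label{rem-factor}
Formula \eqref{eq-edgekernel} is \cite[Proposition 5.9]{HH} with
$\varepsilon=0$. Formula \eqref{eq-edgeberezin} is \cite[Theorem 5.10]{HH}
with $\varepsilon=0$ and with the factor $\e^{-|\xi|^2}$ restored. That factor
is forced by \eqref{eq-berezin}. Without it, the limit for $q=1$ would be
$2|\Phi(-\xi)|^2$, which is not integrable and so cannot be a pointwise limit
of probability densities.
\end{rem}

\end{document}
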